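\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[numbers, square]{natbib}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\TV}{{\sf TV}}
\newcommand{\jh}{{\hat{\jmath}}}

\title{A Short Proof of the General Upper Bound for Huber's
$\epsilon$-Contamination Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robust estimator has to work when an unknown fraction of the data comes from
an arbitrary source. Chen, Gao and Ren proved that the Scheff\'e tournament
winner does so for every totally bounded model, with a tail bound that depends
on the covering number in total variation. We give a short proof of their
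theorem, for the same estimator, with the same exponent and a smaller
prefactor. The test statistics form a matrix, and the estimator selects the row
with the fewest negative entries. If three times a good row is subtracted from
a bad row, the column index cancels from the bound on the mean, and every entry
has negative expectation. One application of Hoeffding's inequality then rules
out the bad row. The proof has no case distinction, no iteration and no uniform
deviation bound. Its ingredients also give the local covering version of the
theorem.
\end{abstract}

\section{Introduction}

Huber \cite{huber64,huber65} described a sample with outliers by the mixture
\begin{equation}
(1-\epsilon)P_\theta+\epsilon Q,\label{eq:model}
\end{equation}
where $\theta\in\Theta$ is to be estimated and nothing is known about $Q$.
Chen, Gao and Ren \cite{cgr} asked how the difficulty of this problem depends
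on $\Theta$ and $\epsilon$ in general. Given $n$ i.i.d.\ observations from
(\ref{eq:model}), they considered the risk
\begin{equation}
\sup_{\theta\in\Theta,Q}\mathbb{E}_{(\epsilon,\theta,Q)}
\TV^2(P_{\hat\theta},P_\theta),\label{eq:risk}
\end{equation}
and showed that an estimator which does not use $\epsilon$ keeps it below a
universal multiple of
\begin{equation}
\inf_{\delta>0}\left\{\frac{\log\mathcal{M}(\delta)}{n}+\delta^2\right\}
\vee\epsilon^2.\label{eq:rate}
\end{equation}
Here $\mathcal{M}(\delta)$ is the $\delta$-covering number of $\Theta$ in total
variation. The estimator is the Scheff\'e tournament winner of Devroye and
Lugosi \cite{dl}, which builds on the work of Yatracos \cite{yatracos}. The
main theorem of Chen, Gao and Ren \cite[Theorem 3.1]{cgr} is an explicit tail
bound for this estimator, and (\ref{eq:rate}) follows from it by integration.

We know of two earlier proofs of this bound. The one in \cite{cgr} divides the
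candidates into near, intermediate and far ones, compares two scores with the
size of the near group, and estimates two families of testing errors. The
shorter one is implicit in \cite[Chapter 6]{dl}, and is easiest to see through
the analysis of round-robin tournaments by Acharya et al.\ \cite{afjos}. It
proves an oracle inequality for two candidates, applies it twice along a path
from the winner to the best candidate, and then controls the empirical measure
uniformly over all Scheff\'e sets.

The proof given here reduces the theorem to the mean of one bounded function.
Candidate $k$ loses to candidate $l$ exactly when a sample mean $P_nT_{kl}$ is
negative. Let $r_k$ be the distance from candidate $k$ to $P_\theta$, and let
$j$ be a candidate close to $P_\theta$. Counting negative entries shows that
$k$ can win only if $P_n(T_{kl}-3T_{jl})\geq0$ for some $l$. On the other hand,
\begin{equation}
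P_\theta(T_{kl}-3T_{jl})\leq(3r_l-r_k)-3(r_l-3r_j)=9r_j-r_k,\label{eq:idea}
\end{equation}
whatever $l$ is. Hoeffding's inequality for this function gives exactly the
exponent of \cite{cgr}.

Both ingredients have precedents. The count is Landau's argument \cite{landau}
that a player of maximum score reaches every other player in at most two steps.
Linear bounds on the mean of a test statistic, like the two used in
(\ref{eq:idea}), are the basis of Baraud's $\ell$-estimation
\cite[Assumption 1]{baraud}; see also \cite[Lemma 1]{bhm}. Mahalanabis and
\v{S}tefankovi\v{c} \cite{ms} wrote Scheff\'e tests in linear form, and analyzed
a different selection rule by adding linear inequalities. Our contribution is
to merge the two comparisons into the single statistic in (\ref{eq:idea}),
which we have not found in earlier work.

Section \ref{sec:test} recalls the robust test, and Section \ref{sec:upper}
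states the main theorem and its local version. Section \ref{sec:application}
deduces the rate (\ref{eq:rate}). Section \ref{sec:discussion} compares our
argument with the shortest earlier one. The proofs are in Section
\ref{sec:proof}, where the only result we quote is Hoeffding's inequality.

Our notation is as follows. We write $[m]=\{1,\dots,m\}$, $a\vee b=\max(a,b)$,
and $\mathbb{I}$ for an indicator. For a probability measure $P$, we put
$Pg=\int g\,dP$, and $P_n$ is the empirical measure of $X_1,\dots,X_n$. The
total variation distance is $\TV(P,R)=\sup_B|P(B)-R(B)|$. Probability and
expectation for an i.i.d.\ sample from (\ref{eq:model}) are denoted by
$\mathbb{P}_{(\epsilon,\theta,Q)}$ and $\mathbb{E}_{(\epsilon,\theta,Q)}$, or
simply by $\mathbb{P}$ and $\mathbb{E}$. As in \cite{cgr}, the model has a
dominating measure $\mu$. One version of the density is fixed for each
distribution in the model.

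\section{Robust Testing}\label{sec:test}

Let $P_j$ and $P_k$ have densities $p_j$ and $p_k$. On the Scheff\'e set
$A_{jk}=\{p_j>p_k\}$ we have $P_j(A_{jk})-P_k(A_{jk})=\TV(P_j,P_k)$. The test of
\cite{dl,cgr} rejects $P_j$ in favor of $P_k$ when
\begin{equation}
\phi_{jk}=\mathbb{I}\big\{|P_n(A_{jk})-P_j(A_{jk})|>
|P_n(A_{jk})-P_k(A_{jk})|\big\}\label{eq:test}
\end{equation}
equals one. Unlike the clipped likelihood ratio test of Huber \cite{huber65},
it has no tuning parameter that depends on $\epsilon$. We shall work with the
function
\begin{equation}
T_{jk}=2\,\mathbb{I}_{A_{jk}}-P_j(A_{jk})-P_k(A_{jk}),\label{eq:T}
\end{equation}
for which $\phi_{jk}=\mathbb{I}\{P_nT_{jk}<0\}$ by Lemma \ref{lem:basic}. It
takes values in an interval of length $2$, and $T_{jj}=0$.

The next result is \cite[Theorem 2.1]{cgr} with the prefactor $4$ reduced to
$2$. It is not needed for the main theorem.

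\begin{thm}\label{thm:test}
Suppose that $\TV(P_0,P_1)>2\epsilon$. Then
\[
\sup_Q\mathbb{E}_{(\epsilon,0,Q)}\phi_{01}
+\sup_Q\mathbb{E}_{(\epsilon,1,Q)}(1-\phi_{01})
\leq2\exp\left(-\frac n2\big(\TV(P_0,P_1)-2\epsilon\big)^2\right).
\]
\end{thm}

\section{Construction of Upper Bounds}\label{sec:upper}

Let $\{\theta_1,\dots,\theta_m\}\subset\Theta$ be a $\delta$-covering set, and
write $P_k=P_{\theta_k}$. Thus every $\theta\in\Theta$ satisfies
$\TV(P_j,P_\theta)\leq\delta$ for some $j\in[m]$. The smallest possible $m$ is
$\mathcal{M}(\delta)$. The estimator is the candidate that is rejected least
often:
\begin{equation}
\hat\theta=\theta_{\jh},\qquad
\jh\in\mathop{\rm arg\,min}_{k\in[m]}\sum_{l\neq k}\phi_{kl}.
\label{eq:estimator}
\end{equation}
Ties may be broken in any way.

\begin{thm}\label{thm:main}
For every $\eta>8(\epsilon+\delta)$, the estimator (\ref{eq:estimator})
satisfies
\[
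\sup_{\theta\in\Theta,Q}\mathbb{P}_{(\epsilon,\theta,Q)}
\big\{\TV(P_{\hat\theta},P_\theta)>\eta+\delta\big\}
\leq m^2\exp\left(-\frac n2\big(\eta/4-2(\epsilon+\delta)\big)^2\right).
\]
\end{thm}

For $m=\mathcal{M}(\delta)$, this is \cite[Theorem 3.1]{cgr} with
$\mathcal{M}^2(\delta)$ in place of $4\mathcal{M}^2(\delta)$. The lower bounds
to which it is compared in \cite{cgr} are quoted there from \cite{cgr15,yb},
under additional conditions. They are separate results, and we do not revisit
them.

In finite-dimensional models, the global covering number can cost a logarithmic
factor. Following an idea that goes back to Le Cam \cite{lecam}, Chen, Gao and
Ren avoid this by counting the candidates in shells. For an integer $s\geq0$,
put
\[
D_s(\delta)=\max_{j\in[m]}
\big|\{k\in[m]:s\delta<\TV(P_k,P_j)\leq(s+1)\delta\}\big|.
\]

\begin{thm}\label{thm:local}
Let $L/4$ be an integer with $L\delta/4>2(\epsilon+\delta)$, and put
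$h(x)=\exp\big(-\frac n2(x-2(\epsilon+\delta))^2\big)$. The estimator
(\ref{eq:estimator}) satisfies
\begin{align*}
&\sup_{\theta\in\Theta,Q}\mathbb{P}_{(\epsilon,\theta,Q)}
\big\{\TV(P_{\hat\theta},P_\theta)>(L+1)\delta\big\}\\
&\qquad\leq2\sum_{s\geq L/4}D_s(\delta)h(s\delta)
+\Bigg[\sum_{s=0}^{L/4-1}D_s(\delta)\Bigg]
\sum_{s\geq L}D_s(\delta)h\big((s-3L/4)\delta\big).
\end{align*}
\end{thm}

This is \cite[Theorem 3.3]{cgr} with the second term halved.

\begin{remark}\label{rem:ties}
The sets $A_{kl}$ and $A_{lk}$ need not be complementary, so
$\phi_{kl}+\phi_{lk}$ need not equal one. Strictly speaking, the tests do not
always define a tournament. Our proofs use no relation between $\phi_{kl}$ and
$\phi_{lk}$.
\end{remark}

\begin{remark}
The minimum distance estimator of Yatracos \cite{yatracos} also attains the
rate (\ref{eq:rate}), by a short argument \cite[Theorem 6.3]{dl}. It is a
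different estimator, and that argument does not prove Theorem \ref{thm:main}.
Its approximation factor is $3$, while the factor $9$ in (\ref{eq:idea}) cannot
be lowered for the tournament winner over general lists of candidates
\cite[Lemma 15]{ms}.
\end{remark}

\section{Applications}\label{sec:application}

Integrating the tail in Theorem \ref{thm:main} bounds the risk (\ref{eq:risk})
with explicit constants.

\begin{corollary}\label{cor:risk}
For a covering set of size $\mathcal{M}(\delta)$, the estimator
(\ref{eq:estimator}) satisfies
\[
\sup_{\theta\in\Theta,Q}
\Big(\mathbb{E}_{(\epsilon,\theta,Q)}\TV^2(P_{\hat\theta},P_\theta)\Big)^{1/2}
\leq9\delta+8\epsilon+12\sqrt{\frac{\log\mathcal{M}(\delta)}{n}}.
\]
\end{corollary}

Optimizing over $\delta$ gives (\ref{eq:rate}), and the choice of $\delta$ does
not involve $\epsilon$. For example, if $\log\mathcal{M}(\delta)$ is of order
$\delta^{-1/\beta}$, as for the H\"older densities in \cite[Section 4.1]{cgr},
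then $\delta=n^{-\beta/(2\beta+1)}$ gives the rate
$n^{-2\beta/(2\beta+1)}\vee\epsilon^2$. In the applications to sparse
regression and trace regression \cite[Sections 4.2 and 4.3]{cgr}, Theorem
\ref{thm:local} can be substituted for the original local bound without further
change.

\section{Discussion}\label{sec:discussion}

We describe the shortest earlier proof known to us, in order to show what has
been removed. Put $r_k=\TV(P_k,P_\theta)$, choose $j$ with $r_j\leq\delta$, and
let $\Delta=\max_{k,l}|P_n(A_{kl})-P_\theta(A_{kl})|$. Leaving aside the issue
in Remark \ref{rem:ties}, that proof has four steps.
\begin{enumerate}
\item If $k$ beats $l$, then $r_k\leq3r_l+2\Delta$ \cite[Theorem 6.1]{dl}.
\item The winner equals $j$, or beats $j$, or beats a candidate that beats $j$
\cite{landau,afjos}.
\item Applying the first step up to twice gives $r_{\jh}\leq9r_j+8\Delta$,
which is \cite[Theorem 6.2]{dl}.
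\item The variable $\Delta$ is at most $\epsilon$ plus a centered maximal
deviation, which is bounded by the two-sided Hoeffding inequality and a union
bound.
\end{enumerate}
This route is already short and reaches the same exponent, so our gain lies in
the argument and not in the rate. The random inequality in the first step
becomes a computation of a mean. The three alternatives in the second step
become the single statement (\ref{eq:count}), which needs no antisymmetry. The
iteration and the variable $\Delta$ disappear. The constants can be read off
from one function: $3$ is the weight that cancels $r_l$ in (\ref{eq:idea}), and
$8=2+3\cdot2$ bounds the range of $T_{kl}-3T_{jl}$.

Removing $\Delta$ has a further benefit. This maximum treats all pairs of
candidates alike, so the four steps above do not give a local bound. In our
proof, every pair keeps its own exponent. Indeed, a local bound results from
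changing the weight $3$ to $4$. The function $T_{kl}-4T_{jl}$ has range at most
$10$, and its mean under $P_\theta$ is at most $12r_j-r_k-r_l$ by
(\ref{eq:mean}). If $x=r_k-12\delta-10\epsilon>0$, then (\ref{eq:count}),
(\ref{eq:shift}) and (\ref{eq:hoeffding}) give
\[
\mathbb{P}\{\jh=k\}\leq\sum_{l=1}^m e^{-n(x+r_l)^2/50}
\leq e^{-nx^2/50}\sum_{l=1}^m e^{-nr_l^2/50}.
\]
Each candidate is now weighted by its distance from $P_\theta$, and no shells
are needed.

\section{Proofs}\label{sec:proof}

We use two standard facts about a measurable function $g$ with values in an
interval of length $w$. For probability measures $P$ and $R$,
\begin{equation}
|Pg-Rg|\leq w\,\TV(P,R).\label{eq:shift}
\end{equation}
For an i.i.d.\ sample from $P$ and $t\geq0$, Hoeffding's inequality
\cite[Theorem 2]{hoeffding} gives
\begin{equation}
Pg\leq-t\quad\Longrightarrow\quad
\mathbb{P}\{P_ng\geq0\}\leq\exp(-2nt^2/w^2).\label{eq:hoeffding}
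\end{equation}
Note also that the mixture (\ref{eq:model}) is within distance $\epsilon$ of
$P_\theta$.

\subsection{Proofs in Section \ref{sec:test} and Section \ref{sec:upper}}

The following lemma records the sign and the mean of the statistic
(\ref{eq:T}).

\begin{lemma}\label{lem:basic}
For all $k$ and $l$, we have $\phi_{kl}=\mathbb{I}\{P_nT_{kl}<0\}$. If $R$ is
any probability measure and $r_k=\TV(P_k,R)$, then
\begin{equation}
r_l-3r_k\leq RT_{kl}\leq3r_l-r_k.\label{eq:mean}
\end{equation}
\end{lemma}

\begin{proof}
Put $A=A_{kl}$ and $d=P_k(A)-P_l(A)=\TV(P_k,P_l)$. If $d>0$, then $\phi_{kl}=1$
says that $P_n(A)$ lies below the midpoint of $P_l(A)$ and $P_k(A)$, that is,
$P_nT_{kl}<0$. If $d=0$, then $\mu(A)=0$, so $\phi_{kl}=0$ and $T_{kl}\geq0$.
Finally,
\[
d-2r_k\leq d+2(R-P_k)(A)=RT_{kl}=2(R-P_l)(A)-d\leq2r_l-d,
\]
and $d\geq|r_k-r_l|$ by the triangle inequality.
\end{proof}

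\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $d=\TV(P_0,P_1)$. By (\ref{eq:T}), $P_0T_{01}=d$ and $P_1T_{01}=-d$.
Contamination moves each mean by at most $2\epsilon$. Apply
(\ref{eq:hoeffding}) with $w=2$ and $t=d-2\epsilon$, to $-T_{01}$ under the
first hypothesis and to $T_{01}$ under the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P=(1-\epsilon)P_\theta+\epsilon Q$ and $r_k=\TV(P_k,P_\theta)$, and choose
$j$ with $r_j\leq\delta$. By (\ref{eq:estimator}), row $\jh$ of the matrix
$(P_nT_{kl})$ has no more negative entries than row $j$. Since $T_{jj}=0$, row
$j$ has more nonpositive entries than negative ones. Hence
\begin{equation}
P_nT_{jl}\leq0\leq P_nT_{\jh l}\quad\text{for some }l\in[m].\label{eq:count}
\end{equation}
In particular $P_ng_{\jh l}\geq0$, where $g_{kl}=T_{kl}-3T_{jl}$.

Now fix any pair $(k,l)$ with $r_k>\eta+\delta$. The function $g_{kl}$ takes
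values in an interval of length $8$, so (\ref{eq:shift}) and (\ref{eq:mean})
with $R=P_\theta$ give
\[
Pg_{kl}\leq(3r_l-r_k)-3(r_l-3r_j)+8\epsilon
=9r_j-r_k+8\epsilon\leq-\big(\eta-8(\epsilon+\delta)\big).
\]
Summing (\ref{eq:hoeffding}) over these pairs, of which there are at most
$m^2$, we obtain
\[
\mathbb{P}\{r_{\jh}>\eta+\delta\}
\leq m^2\exp\left(-\frac{n}{32}\big(\eta-8(\epsilon+\delta)\big)^2\right),
\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Keep $P$ and $j$ as above, and put $d_k=\TV(P_k,P_j)$. With $R=P_j$,
(\ref{eq:mean}) gives $P_jT_{jl}\geq d_l$ and $P_jT_{kl}\leq3d_l-d_k$. Since
$\TV(P,P_j)\leq\epsilon+\delta$, it follows from (\ref{eq:shift}) and
(\ref{eq:hoeffding}) that, for $x\geq2(\epsilon+\delta)$,
\begin{align}
\mathbb{P}\{P_nT_{jl}\leq0\}&\leq h(x)\quad\text{if }d_l\geq x,
\label{eq:first}\\
\mathbb{P}\{P_nT_{kl}\geq0\}&\leq h(x)\quad\text{if }d_k-3d_l\geq x.
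\label{eq:second}
\end{align}
The event in the theorem implies $d_{\jh}>L\delta$. We split it according to
the index $l$ in (\ref{eq:count}), and take union bounds shell by shell. Every
value of $x$ used below is at least $L\delta/4>2(\epsilon+\delta)$.

By (\ref{eq:first}), the indices with $d_l>L\delta/4$ contribute at most
$\sum_{s\geq L/4}D_s(\delta)h(s\delta)$. If $d_l=0$, then $p_l=p_j$ and we may
take $l=j$. By (\ref{eq:second}), this case contributes at most
$\sum_{s\geq L}D_s(\delta)h(s\delta)$, which does not exceed the previous sum.
There remain at most $\sum_{s=0}^{L/4-1}D_s(\delta)$ indices with
$0<d_l\leq L\delta/4$. By (\ref{eq:second}), each contributes at most
$\sum_{s\geq L}D_s(\delta)h((s-3L/4)\delta)$. Adding the three contributions
proves the theorem.
\end{proof}

\subsection{Proofs in Section \ref{sec:application}}

\begin{proof}[Proof of Corollary \ref{cor:risk}]
Let $m=\mathcal{M}(\delta)$ and
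$U=(\TV(P_{\hat\theta},P_\theta)-9\delta-8\epsilon)\vee0$. If $m=1$, then
$U=0$. If $m\geq2$, Theorem \ref{thm:main} with
$\eta=8(\epsilon+\delta)+\sqrt u$ gives
$\mathbb{P}\{U^2>u\}\leq m^2e^{-nu/32}$ for $u>0$. Therefore
\[
\mathbb{E}U^2\leq\int_0^\infty\min\{1,m^2e^{-nu/32}\}\,du
=\frac{32(2\log m+1)}{n}\leq\frac{128\log m}{n}.
\]
The result follows from Minkowski's inequality and $\sqrt{128}<12$.
\end{proof}

\end{document}
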